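\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\clos}{\operatorname{Clos}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A.c.~spectrum via the resolvent identity]{Absolutely continuous
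spectrum of contractive perturbations via the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A55. Secondary 47A45, 47B10, 30H10}
\keywords{Contractions, trace class, spectral multiplicity, defect functions,
resolvent identity}

\begin{abstract}
We give a short proof of a theorem of Liaw and Treil: if a contraction $T$
differs from a unitary operator $U$ by a trace class operator, then the
absolutely continuous spectra of $T$, $T^*$ and $U$ have the same multiplicity.

The proof rests on the resolvent identity and Fatou's theorem. The
characteristic function does not have to be computed, and no scattering theory
is used. In particular, the Birman--Krein theorem on the absolutely continuous
parts of two unitary operators is proved along the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

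\begin{enumerate}
\item[$\D$, $\T$\quad] The disc $\{|z|<1\}$ and the circle $\{|z|=1\}$.
\item[$\fm$\quad] Lebesgue measure on $\T$, of total mass $1$.
\item[$\fS_1$, $\fS_2$\quad] The trace class and the Hilbert--Schmidt class.
The latter is a Hilbert space, with norm $\|A\|_2=(\tr A^*A)^{1/2}$.
\item[$|A|$, $\re A$\quad] The operators $(A^*A)^{1/2}$ and $(A+A^*)/2$.
\item[$\rk A$\quad] The dimension of $\clos\ran A$, an element of
$\{0,1,\dots,\infty\}$.
\item[$H^2(E)$\quad] The analytic functions $f$ from $\D$ to a Hilbert space
$E$ for which
$\|f\|_{H^2}^2:=\sup_{r<1}\int_\T\|f(r\xi)\|^2\dd\fm(\xi)$ is finite.
\end{enumerate}

Hilbert spaces are complex and separable, operators are bounded, and measures
are finite. If no measure is named, ``a.e.''\ refers to $\fm$. A set
$X\subset\cH$ is \emph{star-cyclic} for a unitary operator $U$ on $\cH$ if the
vectors $U^nx$, $n\in\Z$, $x\in X$, span a dense subspace.

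\section{Introduction and main results}\label{s:intro}

By the spectral theorem, a unitary operator $U$ can be realized as
multiplication by $\xi$ in a direct integral
\begin{equation}\label{e:integral}
\int_\T\oplus E(\xi)\,\dd\mu(\xi).
\end{equation}
Let $w$ be the density of the absolutely continuous (a.c.) part of $\mu$. The
\emph{multiplicity of the a.c.~spectrum} of $U$ is the function $N_U$ equal to
$\dim E(\xi)$ where $w(\xi)>0$, and to $0$ elsewhere. It is determined a.e.\ by
$U$, it is additive under orthogonal sums, and
$N_{U^*}(\xi)=N_U(\overline\xi)$ a.e.

A contraction $T$ splits uniquely as $T=V\oplus T_0$, where $V$ is unitary and
$T_0$ is \emph{completely non-unitary} (c.n.u.), that is, not unitary on any
non-zero reducing subspace. Put
\[
D:=(\bI-T_0^*T_0)^{1/2},\qquad D_*:=(\bI-T_0T_0^*)^{1/2},
\]
and let $\fD$, $\fD_*$ be the closures of the ranges of $D$, $D_*$. Then
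$T_0D=D_*T_0$. The \emph{characteristic function} of $T$, and of $T_0$, is the
contractive analytic function
\begin{equation}\label{e:theta}
\theta(z):=\bigl(-T_0+zD_*(\bI-zT_0^*)^{-1}D\bigr)\big|_{\fD}
\colon\fD\to\fD_*,\qquad z\in\D,
\end{equation}
see \cite[Chapter VI]{SzNF}. It has strong radial limits $\theta(\xi)$ a.e.\ on
$\T$. The ranks of the \emph{defect functions}
\[
\Delta(\xi):=(\bI-\theta(\xi)^*\theta(\xi))^{1/2},\qquad
\Delta_*(\xi):=(\bI-\theta(\xi)\theta(\xi)^*)^{1/2}
\]
play the role of the a.c.\ multiplicity for the c.n.u.\ part. Our aim is a
simple proof of the following result.

\begin{thm}[Liaw--Treil {\cite[Theorem 1.1]{LT22}}]\label{t:main}
Suppose that $U$ is unitary, $K\in\fS_1$, and $T=U+K$ is a contraction. Then,
in the above notation, for a.e.\ $\xi\in\T$
\begin{align}
\rk\Delta(\xi)&=\rk\Delta_*(\xi),\label{e:rank1}\\
N_U(\xi)&=N_V(\xi)+\rk\Delta(\xi).\label{e:rank2}
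\end{align}
\end{thm}

Infinite multiplicities are allowed, and the spectrum of $T$ may be the whole
closed disc. For unitary $T$ the theorem is due to Birman and Krein \cite{BK}.
Finite rank perturbations were studied in \cite{LT19}. Solomyak \cite{Sol}
constructed complete local wave operators for trace class perturbations whose
spectrum does not fill the disc.

Liaw and Treil drew the following consequences from their theorem.

\begin{cor}[\cite{LT22}]\label{c:stable}
Let $U$ and $T$ be as in Theorem \ref{t:main}. If $U$ has no a.c.\ part, then
$\theta(\xi)$ is unitary a.e., and both $T_0^n$ and $(T_0^*)^n$ tend strongly
to $0$. In the other direction, if $T^n\to0$ strongly, then $U$ has no a.c.\
part.
\end{cor}

The only earlier proof of Theorem \ref{t:main} that we know is the original
one. There $T$ is brought to a normal form, and $\theta$ is computed, by means
of the Woodbury inversion formula and a conjugation by an unbounded operator,
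as a linear fractional transform of the Herglotz integral of an operator-valued
measure. The boundary values are then handled by Aleksandrov's theorem on
normalized Cauchy transforms, and the Birman--Krein theorem is quoted to return
from the normal form to $U$.

We keep from \cite{LT22} the use of the polar decomposition, and the idea that
$\Delta^2$ should be congruent to a spectral density. The computation of
$\theta$ and both quoted theorems turn out to be unnecessary. For a contraction
$S$ on $\cH$ and an operator $B\colon\cK\to\cH$ define, for $z\in\D$,
\begin{equation}\label{e:M}
R_S(z):=(\bI-zS^*)^{-1},\qquad
M_{S,B}(z):=(1-|z|^2)\,B^*R_S(z)^*R_S(z)B.
\end{equation}
The point is that this one expression gives both kinds of multiplicity. For
$S=T_0$, $B=D$ it is $\bI-\theta^*\theta$, and for unitary $S$ it is the
Poisson integral of a spectral measure. On the other hand, by the resolvent
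identity, adding $BC$ to $S^*$ only replaces $M$ by $A^*MA$, for an explicit
function $A$.

For two self-adjoint operators, comparing spectral densities through the
resolvent identity is an old idea of stationary scattering theory
\cite{dB, BE, Kur}. Proofs of the Kato--Rosenblum theorem by comparison of
ranks can be found in \cite{MN} and, for finite rank perturbations, in
\cite[Appendix]{LT20}. Lemmas \ref{l:defect}, \ref{l:unitary} and
\ref{l:limits} below are also known. Our contribution is to run the comparison
on \eqref{e:M}, where it applies to contractions with no extra work.

We prove all the lemmas. Apart from basic operator theory, we use only the
following two forms of Fatou's theorem, see \cite[Chapter I]{Koo} and
\cite[Chapter V]{SzNF}.
\begin{enumerate}
\item[(F1)] The Poisson integral of a complex measure on $\T$ converges
radially a.e.\ to the density of the a.c.\ part of the measure.
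\item[(F2)] A function $f\in H^2(E)$ has radial limits $f(\xi)$ in the norm of
$E$ a.e., and $\int_\T\|f(\xi)\|^2\dd\fm(\xi)=\|f\|_{H^2}^2$.
\end{enumerate}

Section \ref{s:reduction} attaches a unitary operator to $T_0$. In Section
\ref{s:M} we read off the multiplicities from \eqref{e:M}, and in Section
\ref{s:proof} we compare them.

\section{A reduction}\label{s:reduction}

\begin{lm}\label{l:polar}
Under the assumptions of Theorem \ref{t:main} we have $D,D_*\in\fS_2$, and
there are a unitary operator $U_0$ and operators $C,C_*\in\fS_2$ such that
\[
T_0^*-U_0^*=DC,\qquad T_0-U_0=D_*C_*.
\]
Moreover, each of $\ran D$, $\ran D_*$ is star-cyclic for $U_0$.
\end{lm}

\begin{proof}
The operator $T=U+K$ is Fredholm of index $0$, and $\bI-T^*T$, $\bI-TT^*$ are
in $\fS_1$. Since $V$ is unitary, the same is true for $T_0$. Thus
$D,D_*\in\fS_2$ and $\dim\ker T_0=\dim\ker T_0^*$. The last equality lets us
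extend the partial isometry in the polar decomposition to a unitary operator,
so $T_0=U_0|T_0|$ with $U_0$ unitary. Then
\[
T_0^*-U_0^*=(|T_0|-\bI)U_0^*=DC,\qquad C:=-D(\bI+|T_0|)^{-1}U_0^*\in\fS_2.
\]

Let $\cL$ consist of the vectors orthogonal to $U_0^n\ran D$ for all $n\in\Z$.
This subspace reduces $U_0$ and lies in $\ker D$, where $|T_0|=\bI$. Hence
$T_0=U_0$ and $T_0^*=U_0^*$ on $\cL$. As $T_0$ is c.n.u., $\cL=\{0\}$.

Finally, $|T_0^*|=U_0|T_0|U_0^*$, so $T_0^*=U_0^*|T_0^*|$. The same argument
for $T_0^*$ and $U_0^*$ gives the statements about $D_*$.
\end{proof}

\section{Multiplicity functions}\label{s:M}

We say that $M=M_{S,B}$ has the \emph{boundary value} $M(\xi)$ at $\xi\in\T$
if the operators $M(r\xi)$, $0\le r<1$, are uniformly bounded and converge to
$M(\xi)$ in the weak operator topology as $r\to1$.

\subsection{Defect function via the resolvent}

\begin{lm}\label{l:defect}
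For a c.n.u.\ contraction $T_0$, the function $M_{T_0,D}$ has boundary values
a.e., and $\rk M_{T_0,D}(\xi)=\rk\Delta(\xi)$ a.e.
\end{lm}

\begin{proof}
Take $x\in\fD$, $z\in\D$, and put $y:=R_{T_0}(z)Dx$. The definitions of $y$
and $\theta$ say that
\[
\begin{pmatrix} y\\ \theta(z)x\end{pmatrix}
=\begin{pmatrix} T_0^*& D\\ D_*&-T_0\end{pmatrix}
\begin{pmatrix} zy\\ x\end{pmatrix}.
\]
The block matrix is an isometry, because $T_0D=D_*T_0$. This gives the standard
identity $\|x\|^2-\|\theta(z)x\|^2=(1-|z|^2)\|y\|^2$, cf.\
\cite[Section VI.1]{SzNF}. In other words,
\[
M_{T_0,D}(z)=\bigl(\bI-\theta(z)^*\theta(z)\bigr)\oplus0
\qquad\text{on }\fD\oplus\ker D.
\]
So wherever $\theta(r\xi)\to\theta(\xi)$ strongly, $M_{T_0,D}$ has the boundary
value $\Delta(\xi)^2\oplus0$, whose rank is $\rk\Delta(\xi)$.
\end{proof}

\subsection{Multiplicity of a unitary operator via the resolvent}

\begin{lm}\label{l:unitary}
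Let $U$ be a unitary operator on $\cH$, and let $B\colon\cK\to\cH$ be a
Hilbert--Schmidt operator whose range is star-cyclic for $U$. Then $M_{U,B}$
has boundary values a.e., and $\rk M_{U,B}(\xi)=N_U(\xi)$ a.e.
\end{lm}

\begin{proof}
Identify $\cH$ with \eqref{e:integral}, take an orthonormal basis $(e_k)$ of
$\cK$, and put $b_k:=Be_k$. Since
$\int\sum_k\|b_k(\zeta)\|^2\dd\mu(\zeta)=\|B\|_2^2<\infty$, the formula
$B(\zeta)e_k:=b_k(\zeta)$ defines a Hilbert--Schmidt operator
$B(\zeta)\colon\cK\to E(\zeta)$ for $\mu$-a.e.\ $\zeta$. Set $B(\zeta):=0$ at
the other points.

The $f\in\cH$ such that $f(\zeta)\in\clos\ran B(\zeta)$ $\mu$-a.e.\ form a
closed subspace. It contains all $U^nb_k$, so it equals $\cH$. Applying this to
countably many $f$ whose values span the fibers, we see that $\ran B(\zeta)$ is
dense in $E(\zeta)$ $\mu$-a.e. Therefore $W(\zeta):=B(\zeta)^*B(\zeta)$ has
rank $\dim E(\zeta)$ $\mu$-a.e., and so also $\fm$-a.e.\ on the set $\{w>0\}$.

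Now $R_U(z)$ is multiplication by $(1-z\overline\zeta)^{-1}$, so
\[
M_{U,B}(z)=\int_\T\frac{1-|z|^2}{|1-z\overline\zeta|^2}\,
W(\zeta)\,\dd\mu(\zeta).
\]
Apply (F1) to the trace and to the countably many matrix entries of this
integral. For a.e.\ $\xi$, the non-negative operators $M_{U,B}(r\xi)$ have
bounded traces, hence bounded norms, and their entries converge to those of
$w(\xi)W(\xi)$. Thus the boundary value is $w(\xi)W(\xi)$, which has rank
$N_U(\xi)$ a.e.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Comparing the ranks}

The following proposition is the main step.

\begin{prop}\label{p:compare}
Let $S_1$, $S_2$ be contractions on $\cH$ with $S_2^*-S_1^*=BC$, where
$B\colon\cK\to\cH$ and $C\colon\cH\to\cK$ are Hilbert--Schmidt. If $M_{S_1,B}$
and $M_{S_2,B}$ have boundary values a.e., then
\[
\rk M_{S_1,B}(\xi)=\rk M_{S_2,B}(\xi)\qquad\text{a.e.\ on }\T.
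\]
\end{prop}

Its proof needs one fact about boundary values, which goes back to de Branges
\cite{dB} and to Birman and \`Entina \cite{BE}; see \cite{Nab} for sharper
results. We prove it by adapting a classical proof of Kolmogorov's weak type
inequality, cf.\ \cite[Chapter V]{Koo}.

\begin{lm}\label{l:limits}
Let $S$ be a contraction on $\cH$, and let $B\colon\cK\to\cH$,
$C\colon\cH\to\cK$ be Hilbert--Schmidt. Then $CR_S(z)B$ has radial limits in
the operator norm a.e.\ on $\T$.
\end{lm}

\begin{proof}
Let $G:=(B\ \ C^*)\colon\cK\oplus\cK\to\cH$. Then $CR_SB$ is a block of the
$\fS_1$-valued analytic function $F:=G^*R_SG$, so it is enough to treat $F$.
Since $\re(\bI-zS^*)\ge0$, we have $\re R_S\ge0$, and hence $\re F\ge0$.

Fix $t>0$. The operator $\bI+tF(z)$ is invertible, because its real part is at
least $\bI$. The function
\[
\Phi:=tF(\bI+tF)^{-1}=\bI-(\bI+tF)^{-1}
\]
is analytic with values in $\fS_1$, and $\Phi=tF(\bI-\Phi)$. Therefore
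\[
\re\Phi-\Phi^*\Phi=\re\bigl[(\bI-\Phi)^*\Phi\bigr]
=t(\bI-\Phi)^*(\re F)(\bI-\Phi)\ge0.
\]
Take traces and use the mean value property of $\tr\Phi$. As $F(0)=G^*G$, we
get
\[
\int_\T\|\Phi(r\xi)\|_2^2\,\dd\fm(\xi)\le\tr\Phi(0)\le t\|G\|_2^2,
\qquad 0\le r<1.
\]
By (F2) with $E=\fS_2$ and Chebyshev's inequality, outside a set of measure at
most $t\|G\|_2^2$ the radial limit $\Phi(\xi)$ exists in $\fS_2$ and satisfies
$\|\Phi(\xi)\|_2<1$. At such points $\bI-\Phi(\xi)$ is invertible, so
$\bI+tF(r\xi)=(\bI-\Phi(r\xi))^{-1}$ converges in norm as $r\to1$. Thus the set
where $F$ has no radial limit has measure at most $t\|G\|_2^2$, and $t>0$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compare}]
Multiplying the resolvent identity $R_{S_2}=R_{S_1}+zR_{S_1}BCR_{S_2}$ by $B$
on the right, we get
\[
R_{S_2}(z)B=R_{S_1}(z)B\,A(z),\qquad A(z):=\bI+zCR_{S_2}(z)B.
\]
Hence
\[
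M_{S_2,B}(z)=A(z)^*M_{S_1,B}(z)A(z),\qquad z\in\D.
\]
By Lemma \ref{l:limits}, $A$ has radial limits in norm a.e., so this identity
also holds for the boundary values. It follows that
$\rk M_{S_2,B}(\xi)\le\rk M_{S_1,B}(\xi)$ a.e. Exchanging $S_1$ with $S_2$ and
replacing $C$ by $-C$ gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}: the completely non-unitary part}

Let $U_0$ be given by Lemma \ref{l:polar}, so that $T_0^*-U_0^*=DC$ and
$\ran D$ is star-cyclic for $U_0$. Using Lemma \ref{l:defect}, Proposition
\ref{p:compare} and Lemma \ref{l:unitary}, in this order, we obtain
\begin{equation}\label{e:cnu}
\rk\Delta(\xi)=\rk M_{T_0,D}(\xi)=\rk M_{U_0,D}(\xi)=N_{U_0}(\xi)
\qquad\text{a.e.}
\end{equation}
By Lemma \ref{l:polar}, the same reasoning applies to $T_0^*$, $U_0^*$, $D_*$
in place of $T_0$, $U_0$, $D$. By \eqref{e:theta}, the characteristic function
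of $T_0^*$ is $\theta(\overline z)^*$, so the result is
\[
\rk\Delta_*(\overline\xi)=N_{U_0^*}(\xi)=N_{U_0}(\overline\xi)
\qquad\text{a.e.}
\]
Together with \eqref{e:cnu} this proves \eqref{e:rank1}.

\subsection{Proof of Theorem \ref{t:main}: adding the unitary part}

The operator $U_1:=V\oplus U_0$ is unitary, and $U_1-U=(U_1-T)+K\in\fS_1$ by
Lemma \ref{l:polar}. Write $U_1^*-U^*=B_0C_0$ with $B_0,C_0\in\fS_2$, and take
any Hilbert--Schmidt operator $B_1$ with dense range. Then
\[
U_1^*-U^*=B\begin{pmatrix}C_0\\0\end{pmatrix},\qquad B:=(B_0\ \ B_1).
\]
The range of $B$ is dense, so it is star-cyclic for both $U$ and $U_1$. By
Lemma \ref{l:unitary} and Proposition \ref{p:compare},
\[
N_U(\xi)=\rk M_{U,B}(\xi)=\rk M_{U_1,B}(\xi)=N_{U_1}(\xi)
=N_V(\xi)+N_{U_0}(\xi)\qquad\text{a.e.}
\]
In view of \eqref{e:cnu}, this is \eqref{e:rank2}. \hfill\qed

\subsection{Proof of the corollary}

We argue as in \cite{LT22}. By \cite[Proposition VI.3.5]{SzNF}, $T_0^n\to0$
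strongly if and only if $\Delta_*=0$ a.e., and $(T_0^*)^n\to0$ strongly if and
only if $\Delta=0$ a.e. If $N_U=0$ a.e., then $\Delta$ and $\Delta_*$ vanish
a.e.\ by Theorem \ref{t:main}, which gives the first statement. If $T^n\to0$
strongly, then $T=T_0$ and $\Delta_*=0$ a.e., so $N_U=0$ a.e.\ by the same
theorem. \hfill\qed

\end{document}
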